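\documentclass[11pt,reqno]{amsproc}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\stackrel{\mathrm{\scriptscriptstyle def}}{=}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\congest}{\mathrm{cong}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\spread}{\mathrm{spread}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\inc}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Almost-Linear-Time Approximate Max Flow and Concurrent Flow\\ by Diffusion and Ball Growing}
\author{Claude}
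\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short, self-contained proof of a theorem of Kelner, Lee, Orecchia, and Sidford: in an undirected graph with $n$ vertices, $m$ edges, and polynomially bounded capacity ratio, a $(1-\eps)$-approximate maximum concurrent flow with $k$ commodities can be found in time $k^2\eps^{-2}m\,2^{O(\sqrt{\log n\log\log n})}$. The case $k=1$ is approximate maximum $s$-$t$ flow. The proof needs no sparsifiers, low-stretch trees, Laplacian solvers, flow-cut gaps, or cut-matching games. Two tools take their place:
\begin{itemize}
\item We analyze a diffusion in which the conductance of an edge is inversely related to the $\ell_1$ distance between the distributions at its endpoints. An entropy bound shows that these distances soon become small, and ball growing then yields well-connected clusters without the quadratic loss of Cheeger's inequality.
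\item We show that restarting the diffusion from the edges just cut, $O(\log n)$ times, links the boundary of every cluster to its interior. Contracting the clusters and repeating gives a congestion approximator for any number of commodities.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be an undirected graph whose edges have capacities $\mu_e$. In the \textbf{maximum $s$-$t$ flow problem}, we must ship as much as possible from $s$ to $t$ without loading any edge beyond its capacity. In the \textbf{maximum concurrent flow problem}, $k$ commodities with their own demands share the capacities, and we seek the largest multiple of all the demands that can be shipped at once.

Kelner, Lee, Orecchia, and Sidford~\cite{KLOS} showed that, when the capacity ratio is polynomial, a randomized algorithm solves the second problem to within a factor of $1-\eps$ in time
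\[
\frac{k^2}{\eps^2}\cdot m\cdot 2^{O(\sqrt{\log n\log\log n})},
\]
and hence the first in time $m^{1+o(1)}\eps^{-2}$. Sherman~\cite{She13} independently obtained an almost-linear bound for one commodity. Both papers combine a first-order method with a data structure that estimates the congestion needed to route any demand. Most of the difficulty, there and in later proofs, lies in building this data structure and in the theorems used to build it.

In this paper, we prove the displayed bound (Theorem~\ref{thm:main}) from first principles. Our data structure is built by repeating three operations: averaging vectors across edges, growing balls with Dijkstra's algorithm, and contracting clusters. The construction never solves a flow problem or a linear system. Beyond elementary inequalities, the analysis takes for granted only linear programming duality, Hoeffding's inequality, and the fact that a linear combination of independent Cauchy variables is Cauchy. One argument covers every $k$.

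Our aim is simplicity. We do not match the faster running times obtained since 2013, and we bypass, rather than reprove, the flow sparsifiers and oblivious routing scheme that~\cite{KLOS} develops along the way.

\subsection{Related Work}

We review the existing proofs by what they depend on, and then credit the ideas that we borrow.

\smallskip\noindent\textbf{Trees and sparsifiers.}
The proof in~\cite{KLOS} builds an oblivious routing recursively. It uses near-expander decompositions, spectral sparsifiers, Laplacian solvers, the flow-cut gap, and Madry's decomposition of a graph into tree-like graphs~\cite{Mad10}. Sherman's proof~\cite{She13} is the shortest earlier one that we know. He observed that a \emph{congestion approximator}, which only estimates congestion, is enough. His construction still invokes Madry's theorem, which runs multiplicative weights over low-stretch spanning trees, as well as cut sparsifiers~\cite{BK96} and the flow-cut gap~\cite{LR99}. Our proof uses none of these results.

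\smallskip\noindent\textbf{Cut-matching games.}
Peng~\cite{Pen16} reached nearly-linear time by a mutual recursion between Sherman's algorithm and the hierarchy of R\"acke, Shah, and T\"aubig~\cite{RST14}. Li, Rao, and Wang~\cite{LRW} removed the recursion, and Fleischmann, Li, and Li~\cite{FLL} and Vaughn~\cite{Vau26} gave faster constructions. All of these play a cut-matching game~\cite{KRV09} whose moves are computed by approximate flow algorithms. Sherman~\cite{She17} improved the dependence on $k$ and $\eps$. Exact almost-linear-time algorithms are also known for one commodity~\cite{CKL22}, by way of dynamic graph data structures.

\smallskip\noindent\textbf{Expander hierarchies.}
The work closest to ours is that of Goranci, R\"acke, Saranurak, and Tan~\cite{GRST}. Building on R\"acke~\cite{Rac02}, they showed that repeatedly contracting the clusters of a \emph{boundary-linked} expander decomposition gives a tree that approximates all flows. They compute their decompositions, for unweighted graphs, with the cut-matching and flow-based trimming methods of~\cite{SW19}. Section~\ref{sec:hierarchy} is their contraction argument in dual form. As in~\cite{LRW}, we only ask that the clusters be well connected through the whole graph. Our contribution is the algorithm that finds the clusters, given in Sections~\ref{sec:diffusion} and~\ref{sec:decompose}.

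\smallskip\noindent\textbf{Other borrowed ideas.}
Section~\ref{sec:route} is Sherman's reduction, written with multiplicative weights as in~\cite{LS25}. Bounding the $\ell_1$ distance between walks from adjacent vertices by an entropy increment is a known technique in probability~\cite{EK10,BDKY15}, and Hutchcroft and Lopez~\cite{HL24} derive sparse cuts from bounds on this distance. Entropy also serves as a potential in cut-matching games~\cite{KKOV07,Vau26}. Conductances that are inverse to the gradient are familiar from total variation denoising~\cite{ROF92}, and routing many commodities by local balancing goes back to Awerbuch and Leighton~\cite{AL93}. Cauchy sketches are due to Indyk~\cite{Ind06} and were applied to oblivious routing in~\cite{GHRSS24}. Ball growing is from~\cite{LR99,GVY96}.

\subsection{Our Approach}

For this overview, suppose that all capacities are 1, and let $K$ be about $2^{\sqrt{\log n\log\log n}}$. We want a partition that cuts a $1/K$ fraction of the edges and has the following property. If we put mass $1/K$ on both ends of every edge, and mass 1 on both ends of every cut edge, then the mass of each cluster can be mixed, in all clusters at once, with polylogarithmic congestion. Contracting such a partition shrinks the graph by a factor of $K$ and distorts congestion by a polylogarithmic factor. After $O(\log n/\log K)$ contractions the total distortion is $K^{O(1)}$, which multiplicative weights converts into running time.

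\subsubsection*{Finding clusters: Diffusion with equal flux}
Label each piece of mass by its starting vertex and let it diffuse. Let $F(v)$ be the distribution of labels at $v$, and let $r_e$ be the $\ell_1$ distance between the distributions at the ends of $e$. An edge of conductance $w_e$ moves mass at rate $w_er_e$ and creates entropy at rate at least about $w_er_e^2$. The usual choice $w_e=1$ controls only $\sum_e r_e^2$, which costs a square root.

We take $w_e\approx1/r_e$ instead. Every edge then moves mass at rate at most 1, so the congestion is at most the elapsed time, while entropy grows at rate about $\sum_e r_e$. The entropy never exceeds $O(\log n)$ per unit of mass. So within polylogarithmic time $\sum_e r_e$ is much smaller than the total mass, and ball growing with lengths $r_e$ cuts few edges. Two vertices in one ball have overlapping distributions, and the diffusion has routed mass between them.

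\subsubsection*{Linking the boundary: Starting again from the cut}
The cut edges need mass of their own. We delete them, put new mass on their endpoints, and diffuse again, this time labeling \emph{only the new mass}. The entropy, and with it the next cut, is now proportional to the new mass alone. The cuts therefore shrink geometrically, and after $O(\log n)$ rounds nothing is cut. In each new cluster, either the new mass has been diluted by old mass, which was already well connected, or it is concentrated enough that its labels connect the cluster.

\section{Preliminaries}

\noindent\textbf{Graphs:}
The input $G=(V,E,\mu)$ is a simple graph with $n\ge2$ vertices and $m$ edges, scaled so that $1\le\mu_e\le U$. We assume it is connected, since components can be treated separately. Each edge $e=(a,b)$ has an arbitrary orientation. For a vector $y$ and a set $S$ of indices, $y(S)$ is the sum of the entries in $S$. For $X\subseteq E$, we let $d_X(v)$ be the total capacity of the edges of $X$ at $v$, and we put $d\defeq d_E$ and $\vol(G)\defeq d(V)$.

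\smallskip\noindent\textbf{Cuts and Contractions:}
We write $\partial S$ for the set of edges with exactly one end in $S\subseteq V$, and $\partial\cP$ for the set of edges between different parts of a partition $\cP$. The \emph{contraction} $G/\cP$ has the parts of $\cP$ as vertices and $\partial\cP$ as edges. Parallel edges are kept, with their capacities.

\smallskip\noindent\textbf{Parameters:}
We fix, in terms of the input graph,
\[
\Lambda\defeq\lceil\log_2(4mU)\rceil\qquad\text{and}\qquad K\defeq2^{\sqrt{\Lambda\log_2\Lambda}}.
\]
Then $2\le\Lambda\le K\le2^\Lambda$ and $n+1\le2^\Lambda$, and every contraction of $G$ has volume at most $2^{\Lambda-1}$. If $U=\poly(n)$, then $K^{O(1)}=2^{O(\sqrt{\log n\log\log n})}$.

\smallskip\noindent\textbf{Demands and Flows:}
A \emph{demand} with $k$ commodities is a map $\chi:V\to\R^k$ with $\chi(V)=0$. A \emph{flow} is a map $f:E\to\R^k$. Its net outflow at the vertices is the demand $\inc^Tf$, where $\inc$ is the incidence matrix. We let
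\[
\congest(f)\defeq\max_e\frac{\norm{f(e)}_1}{\mu_e}\qquad\text{and}\qquad\opt(\chi)\defeq\min\{\congest(f):\inc^Tf=\chi\}.
\]
The function $\opt$ is a norm on demands, and the maximum concurrent flow has value $1/\opt(\chi)$.

\smallskip\noindent\textbf{Potentials:}
A \emph{potential} is a map $\phi:V\to\R^k$. Its \emph{total variation} is
\[
\TV(\phi)\defeq\sum_{e=(a,b)\in E}\mu_e\norm{\phi(a)-\phi(b)}_\infty=\max\{\ip{\inc^Tf}{\phi}:\congest(f)\le1\}.
\]
Linear programming duality gives
\begin{equation}\label{eq:dual}
\opt(\chi)=\max\{\ip{\chi}{\phi}:\TV(\phi)\le1\}.
\end{equation}

\smallskip\noindent\textbf{Running Time:}
We count operations on real numbers, including evaluating elementary functions and drawing random samples, at unit cost. \emph{With high probability} means with failure probability at most $2^{-c\Lambda}\le n^{-c}$, for any fixed constant $c$.

\section{Solving Flow Problems Using a Congestion Approximator}\label{sec:route}

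In this section, we reduce both flow problems to finding a small family of cuts that estimates $\opt$. A \emph{hierarchy} is a sequence of successively coarser partitions of $V$ that begins with the singletons and stops on reaching $\{V\}$. We identify it with the list $\cC$ of the parts of all partitions but the last, stored as a tree together with the values $\mu(\partial C)$. Put
\[
\norm{\chi}_\cC\defeq\max_{C\in\cC}\frac{\norm{\chi(C)}_1}{\mu(\partial C)}.
\]
Any flow meeting $\chi$ sends $\chi(C)$ across $\partial C$, so $\norm{\chi}_\cC\le\opt(\chi)$.

\begin{definition}[Congestion Approximator]
A hierarchy $\cC$ is an \emph{$\alpha$-congestion approximator} if $\opt(\chi)\le\alpha\norm{\chi}_\cC$ for every $k$ and every demand $\chi$ with $k$ commodities.
\end{definition}

Given such a hierarchy, we smooth $\norm{\cdot}_\cC$ by means of the function
\[
\Psi(y)\defeq\sum_{C\in\cC}\ \sum_{\xi\in\{\pm1\}^k}\exp\left(\frac{\ip{\xi}{y(C)}}{\mu(\partial C)}\right)=\sum_{C\in\cC}\ \prod_{i=1}^k2\cosh\left(\frac{y(C)_i}{\mu(\partial C)}\right).
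\]
The first form shows that $\norm{y}_\cC\le\ln\Psi(y)$. The second lets us compute $\nabla\Psi(y)$ in time $O(k|\cC|)$, with one pass up the tree and one pass down.

\begin{center}
\begin{tabular}{|p{0.92\textwidth}|}
\hline
\textbf{AlmostRoute}\\
\hline\hline
Input: a demand $\chi$, scaled so that $\alpha\norm{\chi}_\cC=1$, and $\theta\in(0,1]$.\\
\hline
1. Let $\gamma=\theta/(5\alpha^2)$, $N=\lceil\gamma^{-2}\ln(2^k|\cC|)\rceil$, and $y_0=0$.\\
2. For $t=0,\dots,N-1$:\\
3. \quad Let $\phi_t=\nabla\Psi(y_t)$.\\
4. \quad Let $g_t$ fill each edge, in the downhill direction, with one commodity whose coordinate of $\phi_t$ changes most across that edge.\\
5. \quad Let $f_t=\big(\ip{\chi}{\phi_t}/\TV(\phi_t)\big)\,g_t$, or $f_t=0$ if $\TV(\phi_t)=0$.\\
6. \quad Let $y_{t+1}=y_t+\gamma(\chi-\inc^Tf_t)$.\\
7. Output $f=\frac1N\sum_tf_t$.\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:almost}
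\textbf{AlmostRoute} outputs a flow with $\congest(f)\le\opt(\chi)$ and $\opt(\chi-\inc^Tf)\le\theta\cdot\opt(\chi)$.
\end{lemma}

\begin{proof}
We have $\congest(g_t)\le1$ and $\ip{\inc^Tg_t}{\phi_t}=\TV(\phi_t)$. By~\eqref{eq:dual}, the coefficient in step 5 is at most $\opt(\chi)$ in absolute value, which proves the first claim.

The coefficient makes $z_t\defeq\chi-\inc^Tf_t$ orthogonal to $\phi_t$. (If $\TV(\phi_t)=0$, then $\phi_t$ is constant and orthogonal to every demand.) Moreover, $\norm{z_t}_\cC\le\opt(z_t)\le2\,\opt(\chi)\le2$, so step 6 changes each exponent in $\Psi$ by at most $2\gamma\le1$. As $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\Psi(y_{t+1})\le\Psi(y_t)+\gamma\ip{\phi_t}{z_t}+4\gamma^2\Psi(y_t)=(1+4\gamma^2)\Psi(y_t).
\]
Therefore $\norm{y_N}_\cC\le\ln(2^k|\cC|)+4\gamma^2N\le5\gamma^2N$. Since $y_N=\gamma N(\chi-\inc^Tf)$, we get
\[
\opt(\chi-\inc^Tf)\le5\gamma\alpha=\theta/\alpha=\theta\norm{\chi}_\cC\le\theta\cdot\opt(\chi).\qedhere
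\]
\end{proof}

The guarantee is invariant under scaling, so it holds for every demand. Repeating the procedure removes the remaining error.

\begin{theorem}[Routing]\label{thm:route}
Given an $\alpha$-congestion approximator $\cC$, a demand $\chi$ with $k$ commodities, and $\eps\in(0,1)$, we can find a flow with $\inc^Tf=\chi$ and $\congest(f)\le(1+\eps)\opt(\chi)$ in time
\[
O\big(\alpha^4\,(\eps^{-2}+\Lambda)\,(k+\log|\cC|)\cdot k\,(m+|\cC|)\big).
\]
\end{theorem}

\begin{proof}
Call \textbf{AlmostRoute} once with $\theta=\eps/3$, and then $\Lambda$ times with $\theta=1/2$, each time on the demand that is still unmet. By Lemma~\ref{lem:almost}, the congestions of these flows sum to at most $(1+2\eps/3)\opt(\chi)$, and the last unmet demand $\chi'$ has $\opt(\chi')\le2^{-\Lambda}(\eps/3)\opt(\chi)$. Route $\chi'$ on any spanning tree. A tree edge that cuts off the set $S$ carries $\norm{\chi'(S)}_1\le\mu(\partial S)\opt(\chi')\le2^\Lambda\opt(\chi')$, so this adds at most $(\eps/3)\opt(\chi)$ to the congestion. Each iteration of \textbf{AlmostRoute} takes time $O(k(m+|\cC|))$.
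\end{proof}

\section{Congestion Approximators}\label{sec:hierarchy}

We now define the partitions that we contract, and state the theorem that produces them. Assuming that theorem, whose proof occupies the next two sections, we construct a congestion approximator and obtain the main result.

\subsection{Linked Partitions}

A \emph{mass} is a nonnegative vector on the vertices. By duality, we can say that a mass mixes within clusters without mentioning flows: a potential of small total variation must be nearly constant on each cluster.

\begin{definition}[Linked Mass]
For a potential $\phi:V\to\R^k$, a mass $\nu$, and a partition $\cP$, let
\[
\spread_\phi(\nu,\cP)\defeq\sum_{C\in\cP}\ \min_{z\in\R^k}\ \sum_{v\in C}\nu(v)\norm{\phi(v)-z}_\infty.
\]
We call a minimizer $z$ a \emph{center} of $C$. We say that $\nu$ is \emph{$\beta$-linked on $\cP$} if $\spread_\phi(\nu,\cP)\le\beta\cdot\TV(\phi)$ for every $k$ and every $\phi$.
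\end{definition}

For example, when $\phi$ is the indicator of a set $S$, the inequality says that
\[
\sum_{C\in\cP}\min\{\nu(C\cap S),\nu(C\setminus S)\}\le\beta\cdot\mu(\partial S).
\]

\begin{theorem}[Decomposition]\label{thm:decompose}
Let $G$ be the input graph, or a contraction of it with at least two vertices. In time $mK^{O(1)}$ we can compute a partition $\cP$ such that, with high probability,
\[
\vol(G/\cP)\le\vol(G)/K\qquad\text{and}\qquad d/K+d_{\partial\cP}\text{ is $\beta$-linked on $\cP$, where }\beta=O(\Lambda^5).
\]
\end{theorem}

\subsection{From Linked Partitions to Approximate Flows}

\begin{theorem}[Hierarchy]\label{thm:hierarchy}
In time $mK^{O(1)}$ we can compute a hierarchy $\cC$ with $|\cC|\le n\Lambda$ that is, with high probability, a $K^{O(1)}$-congestion approximator.
\end{theorem}

\begin{proof}
Let $G_0=G$ and $G_{j+1}=G_j/\cP_j$, where $\cP_j$ comes from Theorem~\ref{thm:decompose}, until $G_L$ is a single vertex. The volume falls by a factor of $K$ each time, so $L\le\lceil\Lambda/\log_2K\rceil=\lceil\sqrt{\Lambda/\log_2\Lambda}\,\rceil$. The vertices of $G_0,\dots,G_{L-1}$, viewed as subsets of $V$, form a hierarchy $\cC$. The degree of a vertex $C$ in $G_j$ is $\mu(\partial C)$.

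Take any potential $\phi_0$ on $G$ with $\TV(\phi_0)\le1$. Given a potential $\phi_j$ on $G_j$, let $\phi_{j+1}$ assign to each part of $\cP_j$ its center for the mass in Theorem~\ref{thm:decompose}. For a vertex $C$ of $G_j$ with parent $C^+$ in $G_{j+1}$, put $D_j(C)\defeq\norm{\phi_j(C)-\phi_{j+1}(C^+)}_\infty$. Linkedness says that
\begin{equation}\label{eq:level}
\sum_{C\in V(G_j)}\big(\mu(\partial C)/K+d_{\partial\cP_j}(C)\big)D_j(C)\le\beta\cdot\TV(\phi_j),
\end{equation}
where $d_{\partial\cP_j}$ and $\TV(\phi_j)$ are measured in $G_j$. The triangle inequality on each edge of $\partial\cP_j$ gives
\[
\TV(\phi_{j+1})\le\TV(\phi_j)+\sum_{C\in V(G_j)}d_{\partial\cP_j}(C)D_j(C)\le(1+\beta)\TV(\phi_j),
\]
and so $\TV(\phi_j)\le(1+\beta)^j$. For any demand $\chi$, we telescope over the levels, using $\chi(V)=0$, and apply~\eqref{eq:level} again:
\begin{align*}
\ip{\chi}{\phi_0}&=\sum_{j<L}\ \sum_{C\in V(G_j)}\ip{\chi(C)}{\phi_j(C)-\phi_{j+1}(C^+)}\\
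&\le\norm{\chi}_\cC\sum_{j<L}\ \sum_{C\in V(G_j)}\mu(\partial C)D_j(C)\le\norm{\chi}_\cC\sum_{j<L}K\beta(1+\beta)^j\le K(1+\beta)^L\norm{\chi}_\cC.
\end{align*}
By~\eqref{eq:dual}, $\cC$ is an $\alpha$-congestion approximator with $\alpha=K(1+\beta)^L=K\Lambda^{O(L)}=K^{O(1)}$.
\end{proof}

\begin{theorem}[Approximate Maximum Flow and Concurrent Flow]\label{thm:main}
Let $G$ be an undirected capacitated graph with capacity ratio $U=\poly(n)$, and let $\eps\in(0,1)$. For any demands with $k$ commodities, we can compute, with high probability, a $(1-\eps)$-approximate maximum concurrent flow in time
\[
\frac{k^2}{\eps^2}\cdot m\cdot2^{O(\sqrt{\log n\log\log n})}.
\]
In particular, we can compute a $(1-\eps)$-approximate maximum $s$-$t$ flow in time $\eps^{-2}m\,2^{O(\sqrt{\log n\log\log n})}$.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:hierarchy} and~\ref{thm:route} give, in time $k^2\eps^{-2}mK^{O(1)}$, a flow $f$ that meets the demands $\chi$ and has $\congest(f)\le(1+\eps)\opt(\chi)$. The flow $f/\congest(f)$ obeys the capacities and has value $1/\congest(f)\ge(1-\eps)/\opt(\chi)$. For maximum $s$-$t$ flow, take $k=1$ and $\chi=\mathbf 1_s-\mathbf 1_t$.
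\end{proof}

\section{Diffusion}\label{sec:diffusion}

For the rest of the paper, $G=(V,E,\mu)$ is the graph in Theorem~\ref{thm:decompose}. In this section, we are also given a set $E'\subseteq E$ of usable edges, a total mass $\nu$, and a new mass $\sigma\ne0$, such that
\begin{equation}\label{eq:masses}
d/K\le\nu\le2d,\qquad0\le\sigma\le\nu,\qquad\text{and every nonzero }\sigma(v)\text{ is at least }1/K.
\end{equation}
Each vertex $v$ holds a vector $F_t(v)\in\R^V$. Its entry $F_t(v,x)$ is the fraction of the mass at $v$ that is new and started at $x$. These vectors are never written down; Lemma~\ref{lem:implement} explains how to do without them.

\begin{center}
\begin{tabular}{|p{0.92\textwidth}|}
\hline
\textbf{Diffuse}\\
\hline\hline
Input: $E'$, $\nu$, and $\sigma$ satisfying~\eqref{eq:masses}.\\
\hline
1. Let $\tau=1/(100\Lambda^2)$, $\eta=\tau/K^2$, and $F_0(v)=\frac{\sigma(v)}{\nu(v)}\mathbf 1_v$ for all $v$.\\
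2. For $t=0,1,2,\dots$:\\
3. \quad For each $e=(a,b)\in E'$, find $\ell_e\in[r_e,4r_e]$, where $r_e=\norm{F_t(a)-F_t(b)}_1$.\\
4. \quad If $\sum_{e\in E'}\mu_e\ell_e\le\tau\sigma(V)$, output $\ell$ and stop.\\
5. \quad Let $w_e=\mu_e/(K+\ell_e/\eta)$ for each $e\in E'$.\\
6. \quad Let $F_{t+1}(v)=F_t(v)+\sum_{e=\{v,u\}\in E'}\frac{w_e}{2\nu(v)}\big(F_t(u)-F_t(v)\big)$ for all $v$.\\
\hline
\end{tabular}
\end{center}

The two terms in the denominator of $w_e$ serve separate purposes. The second ensures that $w_er_e\le\eta\mu_e$. The first ensures that $\sum_{e\ni v}w_e\le d(v)/K\le\nu(v)$, so that step 6 is a convex combination:
\begin{equation}\label{eq:convex}
F_{t+1}(v)=\Big(1-\sum_{e\ni v}\frac{w_e}{\nu(v)}\Big)F_t(v)+\sum_{e=\{v,u\}}\frac{w_e}{\nu(v)}\cdot\frac{F_t(v)+F_t(u)}2.
\end{equation}
Here and below, sums over edges run over $E'$. Each edge adds to one endpoint the mass that it takes from the other, so by induction
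\begin{equation}\label{eq:conserve}
F_t(v)\ge0,\qquad\norm{F_t(v)}_1\le1,\qquad\text{and}\qquad\sum_v\nu(v)F_t(v,x)=\sigma(x).
\end{equation}

\subsection{Bounding the Number of Steps}

\begin{lemma}[Entropy]\label{lem:entropy}
\textbf{Diffuse} executes step 6 at most $192\Lambda/(\eta\tau)$ times.
\end{lemma}

\begin{proof}
Let $h(p)\defeq-p\ln p$, with $h(0)=0$, and let $H_t\defeq\sum_{v,x}\nu(v)h(F_t(v,x))$. We have $H_0\ge0$. By~\eqref{eq:masses}, $\nu(V)/\sigma(x)\le2^\Lambda K\le4^\Lambda$ whenever $\sigma(x)>0$. So Jensen's inequality and~\eqref{eq:conserve} give
\[
H_t\le\sum_{x:\,\sigma(x)>0}\sigma(x)\ln\frac{\nu(V)}{\sigma(x)}\le2\Lambda\sigma(V).
\]
It therefore suffices to show that each execution of step 6 raises $H_t$ by at least $\eta\tau\sigma(V)/96$.

For $e=(a,b)$, let $s_e\defeq\norm{F_t(a)}_1+\norm{F_t(b)}_1\le2$. We apply the concavity of $h$ to~\eqref{eq:convex}, then Fact~\ref{fact:scalar}, and then Cauchy--Schwarz in $x$. Omitting terms whose denominator is zero,
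\begin{align*}
H_{t+1}-H_t&\ge\sum_{e=(a,b)}w_e\sum_x\left[2h\Big(\frac{F_t(a,x)+F_t(b,x)}2\Big)-h(F_t(a,x))-h(F_t(b,x))\right]\\
&\ge\sum_{e=(a,b)}w_e\sum_x\frac{(F_t(a,x)-F_t(b,x))^2}{2(F_t(a,x)+F_t(b,x))}\ \ge\ \sum_e\frac{w_er_e^2}{2s_e}.
\end{align*}
Let $A\defeq\sum_e\mu_e\ell_e$, which exceeds $\tau\sigma(V)$ because the algorithm did not stop. By~\eqref{eq:masses} and~\eqref{eq:conserve}, we have $\sum_e\mu_es_e\le\sum_vd(v)\norm{F_t(v)}_1\le K\sigma(V)$. Hence
\[
\sum_e\frac{\mu_e^2s_e}{w_e}=\sum_e\mu_es_e\Big(K+\frac{\ell_e}\eta\Big)\le K^2\sigma(V)+\frac{2A}\eta\le\frac{3A}\eta.
\]
Now Cauchy--Schwarz in $e$ yields
\[
\frac{A^2}{16}\le\Big(\sum_e\mu_er_e\Big)^2\le\Big(\sum_e\frac{w_er_e^2}{s_e}\Big)\Big(\sum_e\frac{\mu_e^2s_e}{w_e}\Big)\le2(H_{t+1}-H_t)\cdot\frac{3A}\eta.
\]
Thus $H_{t+1}-H_t\ge\eta A/96\ge\eta\tau\sigma(V)/96$.
\end{proof}

\subsection{Bounding the Congestion}

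Let $F$ be the last $F_t$, and put $T\defeq96\Lambda/\tau=O(\Lambda^3)$. The next lemma is the dual way to say that the diffusion has congestion at most $T$.

\begin{lemma}[Transport]\label{lem:transport}
Let $\phi$ be a potential. Suppose $c:V\times V\to\R$ satisfies $|c(a,x)-c(b,x)|\le\norm{\phi(a)-\phi(b)}_\infty$ for all $(a,b)\in E'$ and $x\in V$. Then
\[
\Big|\sum_{v,x}\nu(v)F(v,x)c(v,x)-\sum_x\sigma(x)c(x,x)\Big|\le T\cdot\TV(\phi).
\]
\end{lemma}

\begin{proof}
The quantity $\sum_{v,x}\nu(v)F_t(v,x)c(v,x)$ starts at $\sum_x\sigma(x)c(x,x)$. Step 6 changes it by
\[
-\sum_{e=(a,b)}\frac{w_e}2\sum_x\big(F_t(a,x)-F_t(b,x)\big)\big(c(a,x)-c(b,x)\big).
\]
Since $w_er_e\le\eta\mu_e$, this is at most $\frac\eta2\TV(\phi)$ in absolute value. Now apply Lemma~\ref{lem:entropy}.
\end{proof}

\subsection{Implementation}

\begin{lemma}\label{lem:implement}
\textbf{Diffuse} can be run in time $mK^{O(1)}$ so that, with high probability, all the estimates in step 3 are valid.
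\end{lemma}

\begin{proof}
We store only the weights $w$ of each step. View $F_t$ as the matrix with rows $F_t(v)$. Then $F_t=M_{t-1}\cdots M_0F_0$, where $F_0$ is diagonal and each $M_i$ has $O(m)$ nonzero entries, determined by the weights of step $i$. So we can multiply $F_t$ by a vector in time $O((t+1)m)$.

In step 3, we draw $J=O(\Lambda)$ fresh vectors $g$ of independent Cauchy variables and compute each $F_tg$. For $e=(a,b)$, we let $\ell_e$ be twice the median of the $J$ numbers $|(F_tg)(a)-(F_tg)(b)|$. The vectors are independent of $F_t$, so by Fact~\ref{fact:cauchy} each estimate fails with probability at most $2e^{-J/13}$. We abort if the bound of Lemma~\ref{lem:entropy}, which is $K^{O(1)}$, is exceeded. The running time is then $mK^{O(1)}$, and a union bound over the $mK^{O(1)}\le2^{O(\Lambda)}$ estimates completes the proof.
\end{proof}

\section{Constructing Linked Partitions}\label{sec:decompose}

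In this section, we prove Theorem~\ref{thm:decompose} by alternating diffusion with ball growing. We use the following standard lemma~\cite{LR99,GVY96}, which is proved in the appendix.

\begin{lemma}[Ball Growing]\label{lem:ball}
Given $E'\subseteq E$, lengths $\ell\ge0$ on $E'$, and $\delta>0$, in time $O(m\Lambda)$ we can find $Y\subseteq E'$ with $\mu(Y)\le(4\Lambda/\delta)\sum_{e\in E'}\mu_e\ell_e$ such that any two vertices in one component of $(V,E'\setminus Y)$ are at distance at most $\delta$ in $(V,E',\ell)$.
\end{lemma}

\begin{center}
\begin{tabular}{|p{0.92\textwidth}|}
\hline
\textbf{Decompose}\\
\hline\hline
1. Let $\delta=1/(6\Lambda)$, $E_0=E$, $\nu_0=0$, and $\sigma_1=d/K$.\\
2. For $i=1,2,\dots$:\\
3. \quad Let $\nu_i=\nu_{i-1}+\sigma_i$ and $\ell=\textbf{Diffuse}(E_{i-1},\nu_i,\sigma_i)$.\\
4. \quad Apply Lemma~\ref{lem:ball} to $E_{i-1}$, $\ell$, and $\delta$ to get $Y_i$.\\
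5. \quad Let $E_i=E_{i-1}\setminus Y_i$ and $\sigma_{i+1}=d_{Y_i}$.\\
6. \quad If $Y_i=\emptyset$, output the connected components of $(V,E_i)$ and stop.\\
\hline
\end{tabular}
\end{center}

Let $\cP_i$ be the partition into components of $(V,E_i)$. We have $\nu_i=d/K+d_{E\setminus E_{i-1}}$, and all capacities are at least 1, so every call to \textbf{Diffuse} satisfies~\eqref{eq:masses}. In the next two lemmas, we assume that all the estimates made in these calls are valid.

\subsection{Analysis of One Round}

\begin{lemma}[The Cuts Shrink]\label{lem:shrink}
In every round, $\sigma_{i+1}(V)\le\sigma_i(V)/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ball} and the stopping rule of \textbf{Diffuse},
\[
\sigma_{i+1}(V)=2\mu(Y_i)\le(8\Lambda/\delta)\,\tau\sigma_i(V)=0.48\,\sigma_i(V).\qedhere
\]
\end{proof}

\begin{lemma}[The New Mass Is Linked]\label{lem:round}
In every round, and for every potential $\phi$ with $\TV(\phi)\le1$,
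\[
\spread_\phi(\nu_i,\cP_i)\le\frac{\spread_\phi(\nu_{i-1},\cP_{i-1})+T}{1-3\delta}+\frac{2T}\delta.
\]
\end{lemma}

\begin{proof}
Let $F$ be the final state of the diffusion in round $i$. Choose centers that attain $\spread_\phi(\nu_{i-1},\cP_{i-1})$, and let $D(v)$ be the $\ell_\infty$ distance from $\phi(v)$ to the center of its part of $\cP_{i-1}$. The two ends of an edge of $E_{i-1}$ have the same center, so Lemma~\ref{lem:transport} applies to $c(v,x)=D(v)$. It gives $\sum_v\sigma_i(v)D(v)\le\sum_v\nu_i(v)\norm{F(v)}_1D(v)+T$. Since $\nu_i=\nu_{i-1}+\sigma_i$, it follows that
\begin{equation}\label{eq:old}
\sum_v\nu_i(v)\big(1-\norm{F(v)}_1\big)D(v)\le\spread_\phi(\nu_{i-1},\cP_{i-1})+T.
\end{equation}
Lemma~\ref{lem:transport} also applies to $c(v,x)=\norm{\phi(v)-\phi(x)}_\infty$, and gives
\begin{equation}\label{eq:new}
\sum_v\nu_i(v)\Delta(v)\le T,\qquad\text{where }\Delta(v)\defeq\sum_xF(v,x)\norm{\phi(v)-\phi(x)}_\infty.
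\end{equation}
All terms in both sums are nonnegative.

Now consider a part $C$ of $\cP_i$. Each $\ell_e$ bounds the $\ell_1$ distance between the values of $F$ at the ends of $e$. So by Lemma~\ref{lem:ball}, $\norm{F(u)-F(v)}_1\le\delta$ for all $u,v\in C$. We choose a point $z$ for $C$ in one of two ways.

\emph{Case 1: some $u\in C$ has $\norm{F(u)}_1\le2\delta$.} Then $\norm{F(v)}_1\le3\delta$ for all $v\in C$. Let $z$ be the center of the part of $\cP_{i-1}$ that contains $C$. Then
\[
\sum_{v\in C}\nu_i(v)\norm{\phi(v)-z}_\infty\le\frac1{1-3\delta}\sum_{v\in C}\nu_i(v)\big(1-\norm{F(v)}_1\big)D(v).
\]

\emph{Case 2: every $u\in C$ has $\norm{F(u)}_1>2\delta$.} Let $u$ minimize $\Delta$ over $C$, and let $z=\phi(u)$. For $v\in C$, the overlap $p(x)\defeq\min\{F(u,x),F(v,x)\}$ has total at least $\norm{F(u)}_1-\norm{F(u)-F(v)}_1\ge\delta$. Hence
\[
\delta\norm{\phi(v)-z}_\infty\le\sum_xp(x)\big(\norm{\phi(v)-\phi(x)}_\infty+\norm{\phi(x)-\phi(u)}_\infty\big)\le\Delta(v)+\Delta(u)\le2\Delta(v),
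\]
and so $\sum_{v\in C}\nu_i(v)\norm{\phi(v)-z}_\infty\le(2/\delta)\sum_{v\in C}\nu_i(v)\Delta(v)$.

Summing over $C$, with~\eqref{eq:old} for Case 1 and~\eqref{eq:new} for Case 2, proves the lemma.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:decompose}]
We have $\sigma_1(V)=\vol(G)/K\le2^{\Lambda-1}$, and a round $i\ge2$ takes place only if $\sigma_i(V)\ge2$. By Lemma~\ref{lem:shrink}, the algorithm stops in some round $R\le\Lambda$, unless an estimate was invalid; we abort it after $\Lambda$ rounds in any case. Lemmas~\ref{lem:implement} and~\ref{lem:ball} then give the running time and the success probability.

The output is $\cP=\cP_R$. Since $\partial\cP\subseteq Y_1\cup\dots\cup Y_{R-1}$, we have $d_{\partial\cP}\le\sigma_2+\dots+\sigma_R$. By Lemma~\ref{lem:shrink}, this implies
\[
\vol(G/\cP)=d_{\partial\cP}(V)\le\sigma_1(V)=\vol(G)/K.
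\]
It also implies $d/K+d_{\partial\cP}\le\nu_R$, so it remains to show that $\nu_R$ is linked on $\cP$. By scaling, it is enough to consider $\phi$ with $\TV(\phi)\le1$. The spread starts at 0, and by Lemma~\ref{lem:round} each round at worst adds $3T/\delta$ to it and then divides it by $1-3\delta$. As $(1-3\delta)^R\ge1-3\delta\Lambda=1/2$, we conclude that
\[
\spread_\phi(\nu_R,\cP)\le2\Lambda\cdot3T/\delta=O(\Lambda^5).\qedhere
\]
\end{proof}

\appendix

\section{Some Standard Facts}

For completeness, we prove the three standard statements used above.

\begin{fact}\label{fact:scalar}
Let $h(p)=-p\ln p$. For $p,q\ge0$ with $p+q>0$,
\[
2h\Big(\frac{p+q}2\Big)-h(p)-h(q)\ge\frac{(p-q)^2}{2(p+q)}.
\]
\end{fact}

\begin{proof}
Write $p=(1+y)z$ and $q=(1-y)z$. After division by $z$, the claim reads $(1+y)\ln(1+y)+(1-y)\ln(1-y)\ge y^2$. The left side and its derivative vanish at $y=0$, and its second derivative is $2/(1-y^2)\ge2$.
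\end{proof}

\begin{fact}[Indyk~\cite{Ind06}]\label{fact:cauchy}
Let $y$ be a vector, let $J$ be odd, and let $g_1,\dots,g_J$ have independent standard Cauchy entries. With probability at least $1-2e^{-J/13}$, the median of the numbers $|\ip{y}{g_j}|$ lies in $[\norm{y}_1/2,\,2\norm{y}_1]$.
\end{fact}

\begin{proof}
Each $\ip{y}{g_j}$ is distributed as $\norm{y}_1Z$ for a standard Cauchy variable $Z$. Both $|Z|<1/2$ and $|Z|>2$ have probability $\frac2\pi\arctan\frac12<0.3$. By Hoeffding's inequality, each of these events occurs in more than half of the $J$ trials with probability at most $e^{-2(0.2)^2J}\le e^{-J/13}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Let $A=\sum_{e\in E'}\mu_e\ell_e$ and $\rho=2\Lambda/\delta$. If $A=0$, take $Y=\emptyset$. Otherwise, start with the graph $(V,E')$ and repeat the following while vertices remain. Run Dijkstra's algorithm from any remaining vertex $v$, and stop as soon as the nonempty set $S$ of scanned vertices satisfies
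\begin{equation}\label{eq:ball}
\mu(\partial S)\le\rho\,\big(A/n+A(S)\big).
\end{equation}
Here $\partial S$ is taken in the remaining graph, and $A(S)$ is the sum of $\mu_e\ell_e$ over remaining edges with an end in $S$. Add $\partial S$ to $Y$, and delete $S$ with its incident edges. There are at most $n$ sets $S$, and each edge counts toward only one $A(S)$, so $\mu(Y)\le2\rho A$. Every edge examined is deleted, so the time is $O(m\Lambda)$.

It remains to show that $S$ lies within distance $\delta/2$ of $v$. Let $S_t$ be the ball of radius $t$ about $v$ in the remaining graph, and let $g(t)=A/n+\int_0^t\mu(\partial S_y)\,dy$. An edge $e$ lies in $\partial S_y$ only for $y$ in an interval of length at most $\ell_e$, so $g(t)\le A/n+A(S_t)\le(n+1)A/n$. If~\eqref{eq:ball} failed for every $S_t$ with $t\le\delta/2$, then $g'\ge\rho g$ at all but finitely many such $t$. This would give $g(\delta/2)\ge e^\Lambda A/n>(n+1)A/n$, a contradiction. So some $S_t$ with $t\le\delta/2$ satisfies~\eqref{eq:ball}, and the search stops no later than when it has scanned $S_t$.
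\end{proof}

\end{document}
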